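\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\opt}{\mathrm{opt}}

\title{Convergence and oscillations for Whittle's index policy\\ in age-of-information scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Whittle's index policy for minimizing the age of information, when a fixed fraction of a large number of users may transmit over unreliable channels. Its hydrodynamic limit has a unique stationary configuration, and we decide whether this configuration is always a global attractor. With two classes of users it is, for all values of the parameters, and the convergence is exponentially fast. The policy is then asymptotically optimal. In general it is not: we construct seven classes of equal weight for which the limit has an attracting orbit of period $12$. Started near this orbit, the policy remains a fixed amount above the optimal cost for a time exponential in the number of users. The proofs adapt the car model and the region-by-region linear analysis developed by Ramassamy and Terlat for the liquid bin model.
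\end{abstract}

\section{Introduction}

The age of information measures how long ago a receiver last heard from a source. Proposed in \cite{KYG}, it has become a standard criterion for scheduling in wireless networks, see the survey \cite{YSB}. When only some of the sources may transmit at a time, minimizing the average age is a restless bandit problem, and the reference heuristic is the index policy of Whittle \cite{Whittle}. In this article we determine whether the hydrodynamic limit of this policy always converges to equilibrium. We call this limit the liquid age model.

\subsection{The age model and the liquid age model}

In the \emph{age model}, $N$ users are divided into $K$ classes. The parameters are:
\begin{itemize}
\item the proportions $\gamma_k>0$ of the classes, with sum $1$;
\item the success probabilities $p_k\in(0,1)$ and the weights $w_k>0$;
\item the proportion $\alpha\in(0,1)$ of users that transmit at each step.
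\end{itemize}
Class $k$ has $N_k$ users, and $M$ users are scheduled at each time $t\in\ZZ_{\ge0}$, where $N_k/N\to\gamma_k$ and $M/N\to\alpha$. Every user has an age in $\ZZ_{>0}$. A scheduled user of class $k$ succeeds with probability $p_k$, independently of everything else, and its age is then reset to $1$. All other ages increase by one.

A user of class $k$ and age $a$ costs $w_ka$ per step. For a scheduling policy $\pi$, let $J_N^\pi(T)$ be the expected cost per user and per step over the times $0,\dots,T-1$, and let $J_N^\pi(\infty):=\limsup_{T\to\infty}J_N^\pi(T)$. The infimum over all policies is denoted by $J_N^\opt(T)$. \emph{Whittle's policy}, denoted by $\Wh$, schedules the $M$ users with the largest indices. The index of a user of class $k$ and age $a$ is \cite{KSUSM,MKAE}
\[
W_k(a):=w_k\Big(a+p_k\frac{a(a-1)}2\Big).
\]

The \emph{liquid age model} has one bin for each pair $(k,a)$. Bins are ordered by increasing index, with ties broken by the class number. A \emph{configuration} $x$ puts a volume $x_k(a)\ge0$ of liquid in the bin $(k,a)$, in such a way that $\sum_ax_k(a)=\gamma_k$ and
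\[
V(x):=\sum_{k,a}W_k(a)x_k(a)<\infty .
\]
We use the $\ell^1$ norm on configurations. A \emph{cursor} is a function $\varphi$ from the bins to $[0,1]$ which equals $0$ below some bin and $1$ above that bin. Write $\langle\varphi,x\rangle_k:=\sum_a\varphi_k(a)x_k(a)$. We call $\varphi$ a \emph{cursor of $x$} if $\sum_k\langle\varphi,x\rangle_k=\alpha$. The scheduled volumes $\varphi_k(a)x_k(a)$ do not depend on the choice of such a cursor. One step of the dynamics is the map $\Phi$ given by
\begin{equation}\label{eq:Phi}
\Phi(x)_k(1)=p_k\langle\varphi,x\rangle_k,\qquad \Phi(x)_k(a+1)=\big(1-p_k\varphi_k(a)\big)x_k(a).
\end{equation}

Let $X^N(t)$ be the empirical distribution of the users among the bins. We always assume that the initial states are deterministic, that $V(X^N(0))$ is bounded and that $X^N(0)$ converges to some configuration. The map $\Phi$ then describes the limit of the age model under Whittle's policy (Lemma~\ref{lem:hydro}). It has a unique fixed point $x^*$ (Proposition~\ref{prop:fixed}), whose cost we denote by $C^*:=\sum_{k,a}w_ka\,x_k^*(a)$.

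Whittle conjectured that his policy is optimal in the limit $N\to\infty$. Weber and Weiss \cite{WW} proved this when the fixed point of the hydrodynamic limit is a global attractor, and gave a restless bandit for which the conjecture fails. Their criterion was extended to several classes in \cite{Verloop} and sharpened in discrete time in \cite{GGY}. It is usually checked only numerically. For the age model it raises the following problem.

\begin{problem}\label{pb}
Does $\Phi^t(x)$ converge to $x^*$, for all parameters and all configurations $x$?
\end{problem}

The closest earlier results are the following. Maatouk, Kriouile, Assaad and Ephremides \cite{MKAE} proved that Whittle's policy is asymptotically optimal when started near the fixed point. They extended this to all initial states under a recurrence assumption supported by simulations, see also the review \cite[Section~8]{NM}. Kriouile, Assaad and Maatouk \cite{KAM} removed that assumption for two classes of equal weight, under a restriction on the parameters.

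\subsection{Properties of the liquid age model}

Our first result answers Problem~\ref{pb} for two classes, with no restriction.

\begin{theorem}\label{thm:two}
Let $K=2$ and let the other parameters be arbitrary.
\begin{enumerate}
\item For every $R>0$ there exist $C,c>0$ such that $\|\Phi^t(x)-x^*\|\le Ce^{-ct}$ for all $t\ge0$ and all $x$ with $V(x)\le R$.
\item For every sequence of horizons $T_N\to\infty$, the value $T_N=\infty$ being allowed, both $J_N^\Wh(T_N)$ and $J_N^\opt(T_N)$ converge to $C^*$.
\end{enumerate}
\end{theorem}

Our second result shows that the answer is negative in general. It holds in the unweighted model, where the classes differ only by the quality of their channel.

\begin{theorem}\label{thm:seven}
Let $I\subset(0,1)$ be a non-empty open interval. There exist parameters with $K=7$, all $w_k=1$, all $p_k\in(0,1)$ and $\alpha\in I$, and a non-empty open set $\mathcal U$ of configurations, with the following properties.
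\begin{enumerate}
\item The map $\Phi$ has an orbit of minimal period $12$, to which $\Phi^t(x)$ converges for every $x\in\mathcal U$.
\item There exist $\delta,c>0$ such that, if $X^N(0)$ converges to an element of $\mathcal U$ and if $T_N\to\infty$ with $T_N\le e^{cN}$, then
\[
\liminf_{N\to\infty}\big(J_N^\Wh(T_N)-J_N^\opt(T_N)\big)\ge\delta .
\]
\end{enumerate}
\end{theorem}

Since $T_N$ may grow arbitrarily slowly, the gap is also present when one lets $N\to\infty$ first and $T\to\infty$ afterwards.

Failed transmissions tend to desynchronize the users, so the oscillation needs a mechanism that restores it. We number the seven classes from $0$ to $6$. Class $0$ has a poor channel, and it makes the position of the cursor an increasing function of the load, that is, of the volume scheduled in the other classes. These have nearly perfect channels. Each of them has a single critical age, at which its users are postponed by one step if the load exceeds a level $\tau_k$. Table~\ref{tab:loads} shows the resulting loads. Classes $4$ and $5$ produce a peak at time $0$. The peak pushes class $1$ to the odd times and class $6$ to time $1$. The high loads at times $0$ and $1$ displace classes $2$ and $3$. The troughs created in this way bring the late users of classes $4$ and $5$ back into phase.

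\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cccccccccccc}
$k$&$r_k$&$\tau_k$&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
1&2&19&0&10&0&10&0&10&0&10&0&10&0&10\\
2&3&17&0&0&4&0&0&4&0&0&4&0&0&4\\
3&4&17&0&0&2&2&0&0&2&2&0&0&2&2\\
4&3&11&10&0&0&0&10&0&0&0&10&0&0&0\\
5&5&13&10&0&0&0&0&0&10&0&0&0&0&0\\
6&11&19&0&8&0&0&0&0&0&0&0&0&0&0\\\hline
\multicolumn{3}{c|}{$\beta(t)$}&20&18&6&12&10&14&12&12&14&10&2&16
\end{tabular}
\caption{The loads $\beta_k(t)$ for $t\in\ZZ/12\ZZ$ and their sum $\beta(t)$. The critical age of class $k$ is congruent to $r_k$ modulo $12$.}
\label{tab:loads}
\end{table}

We stress that Theorem~\ref{thm:seven} does not cover the horizon $T_N=\infty$. Beyond the time $e^{cN}$ the cost depends on rare transitions between attractors, which we do not estimate. We also do not claim that seven is minimal.

\begin{question}
What is the least $K$ for which the answer to Problem~\ref{pb} is negative? Can $J_N^\Wh(\infty)$ stay bounded away from $C^*$?
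\end{question}

\subsection{Relation to the liquid bin model}

Our method comes from the work of Ramassamy and Terlat \cite{RT} on the liquid bin model, in which liquid is poured next to cursors located at fixed volumes from the front. We borrow three ideas from them. The first is to replace the walls between bins by cars, which obey a simple recursion. The second is to compare the speeds of the cars, rather than their positions, in order to get exponential convergence. The third is to prescribe the combinatorial type of a periodic evolution, solve the linear system attached to it, and certify the solution by finitely many inequalities.

In \cite{RT} a car only reacts to the car ahead of it. Here the cars of all classes are coupled through the common budget $\alpha$. With two classes, a one-sided maximum principle for the speeds survives this coupling. The argument of \cite{KAM} also tracks the extreme values of the recently scheduled volumes. What removes their restriction is the observation that liquid of the class with the better channel, once scheduled, stays scheduled (Lemma~\ref{lem:regular}).

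\subsection*{Organization of the paper}

Section~\ref{sec:model} justifies the hydrodynamic limit, describes the cars and identifies the stationary configuration. Sections~\ref{sec:two} and~\ref{sec:seven} prove the first parts of Theorems~\ref{thm:two} and~\ref{thm:seven} respectively. Section~\ref{sec:stoch} returns to the age model and proves the second parts. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{The liquid age model}\label{sec:model}

This section collects the facts that hold for any number of classes. Note that any two cursors are comparable for the pointwise order. The \emph{threshold} of a cursor $\varphi$ in class $k$ is the pair $(l,f)$, where $l$ is the least age with $\varphi_k(l)>0$ and $f:=\varphi_k(l)$. Then $\varphi_k(a)=1$ for all $a>l$.

\subsection{The hydrodynamic limit}

\begin{lemma}\label{lem:moment}
We have $V(\Phi(x))\le(1-c)V(x)+C$. Under Whittle's policy and for $N$ large, the same bound holds for $\EE[V(X^N(t+1))\mid X^N(t)=x]$.
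\end{lemma}

\begin{proof}
The scheduled liquid has the largest indices, so it carries at least a fraction $\alpha$ of $V(x)$. By \eqref{eq:Phi},
\[
V(\Phi(x))\le\sum_{k,a}W_k(a+1)x_k(a)-\alpha V(x)\min_kp_k+\max_kw_k .
\]
It remains to use $W_k(a+1)\le(1+\eta)W_k(a)+C_\eta$ with $\eta$ small. The conditional expectation is given by the same computation, with $M/N$ in place of $\alpha$.
\end{proof}

\begin{lemma}\label{lem:hydro}
Under Whittle's policy, if $X^N(0)\to x$, then $X^N(t)\to\Phi^t(x)$ in probability for every $t$.
\end{lemma}

\begin{proof}
The volume scheduled in a bin $i$ is $\min\big(x_i,(\alpha-\sum_{j>i}x_j)_+\big)$, a continuous function of $(x,\alpha)$. By the law of large numbers, each coordinate of $X^N(1)$ converges to that of $\Phi(x)$. Both vectors have total mass $1$, so the convergence holds in $\ell^1$. We conclude by induction.
\end{proof}

\subsection{Coupling with a car model}

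Let $x(t)=\Phi^t(x(0))$, let $\varphi_t$ be a cursor of $x(t)$, and set
\[
s_k(t):=\langle\varphi_t,x(t)\rangle_k,\qquad y_k(t,a):=\sum_{a'>a}x_k(t,a')\quad(a\ge0).
\]
We view $y_k(t,a)$ as the position at time $t$ of the \emph{car of class $k$ and age $a$}. At each time a new car appears at position $\gamma_k$. Within a class the oldest liquid is scheduled first, so \eqref{eq:Phi} becomes
\begin{equation}\label{eq:car}
y_k(t+1,a+1)=y_k(t,a)-p_k\min\big(y_k(t,a),s_k(t)\big),\qquad y_k(t,0)=\gamma_k .
\end{equation}
Thus cars move towards $0$, and all those located at or above $s_k(t)$ have the same speed $p_ks_k(t)$. The right-hand side of \eqref{eq:car} is non-decreasing in $y_k$, non-increasing in $s_k$, and $1$-Lipschitz in each of them.

We record two more facts. If $\varphi$ has threshold $(l,f)$ in class $k$, then
\begin{equation}\label{eq:pairing}
\langle\varphi,x(t)\rangle_k=f\,y_k(t,l-1)+(1-f)\,y_k(t,l).
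\end{equation}
Moreover, a cohort of liquid can only shrink as it ages, so
\begin{equation}\label{eq:cohort}
x_k(t,a)\le p_ks_k(t-a)\qquad\text{for }1\le a\le t.
\end{equation}

\subsection{The stationary configuration}

Fix a cursor $\varphi$, and suppose that a user of class $k$ and age $a$ is scheduled with probability $\varphi_k(a)$. Its age is then an ergodic Markov chain, whose stationary law has a geometric tail. Let $x^\varphi$ be the configuration in which each class is distributed according to this law.

\begin{proposition}\label{prop:fixed}
The map $\Phi$ has a unique fixed point $x^*$. It equals $x^{\varphi^*}$ for a cursor $\varphi^*$ of $x^*$.
\end{proposition}

\begin{proof}
Between two successes, a user is scheduled $1/p_k$ times on average, and left unscheduled $n_k(\varphi):=\sum_a(1-\varphi_k(a))$ times on average. Hence
\[
\rho(\varphi):=\sum_k\langle\varphi,x^\varphi\rangle_k=\sum_k\frac{\gamma_k}{1+p_kn_k(\varphi)} .
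\]
As $\varphi$ decreases along the chain of cursors, $\rho(\varphi)$ decreases continuously and strictly from $1$ to $0$. So there is exactly one $\varphi^*$ with $\rho(\varphi^*)=\alpha$. A configuration $x$ with cursor $\varphi$ is fixed if and only if $x=x^\varphi$, and this forces $\varphi=\varphi^*$.
\end{proof}

We write $s_k^*$ and $y_k^*(a)$ for the scheduled volumes and the car positions of $x^*$.

\section{Convergence for two classes}\label{sec:two}

In this section we prove the first part of Theorem~\ref{thm:two}. Let $K=2$ and label the classes so that $p_1\le p_2$. Fix $R$ and assume that $V(x(0))\le R$.

By Lemma~\ref{lem:moment}, $V(x(t))$ is bounded by a constant depending only on $R$ and the parameters. By Markov's inequality, the bins of large index hold less than $\alpha/2$ in total. So there is an integer $A$, with the same dependence, such that the thresholds $(l,f)$ of all the $\varphi_t$ satisfy $l\le A$ in both classes. For $t\ge A$ set
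\[
S(t):=\max_{t-A\le u\le t}s_1(u).
\]
We will constantly use that $s_1(t)+s_2(t)=\alpha$.

\subsection{A maximum principle for the speeds}

\begin{lemma}\label{lem:regular}
Let $t\ge A$.
\begin{enumerate}
\item If $\varphi_{t+1}\le\varphi_t$ on the bins of class $1$, then $s_1(t+1)\le(1-p_1)s_1(t)+p_1S(t)$.
\item In all cases, $s_2(t+1)\ge(1-p_2)s_2(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(l,f)$ be the threshold of $\varphi_t$ in class $k$. We have $y_k(t,l-1)=s_k(t)+(1-f)x_k(t,l)$, which is at least $s_k(t)$. So \eqref{eq:car} gives $y_k(t+1,l)=y_k(t,l-1)-p_ks_k(t)$, and therefore
\begin{equation}\label{eq:frozen}
\langle\varphi_t,x(t+1)\rangle_k=(1-p_k)s_k(t)+(1-f)x_k(t,l)+f\,x_k(t+1,l).
\end{equation}
Under the assumption of the first point, $s_1(t+1)\le\langle\varphi_t,x(t+1)\rangle_1$. By \eqref{eq:cohort}, both $x_1(t,l)$ and $x_1(t+1,l)$ are at most $p_1S(t)$. This proves the first point.

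If $\varphi_{t+1}\ge\varphi_t$, the second point follows from \eqref{eq:frozen} with $k=2$. Otherwise $\varphi_{t+1}\le\varphi_t$. The first point and $S(t)\le\alpha$ then give
\[
s_2(t+1)\ge(1-p_1)(\alpha-s_1(t))\ge(1-p_2)s_2(t).\qedhere
\]
\end{proof}

Inequality \eqref{eq:cohort} only bounds the cohorts from above. The second point of Lemma~\ref{lem:regular} provides the missing lower bound in class $2$.

\begin{lemma}\label{lem:free}
For every $t\ge2A$ there is a cursor $\psi_t$, equal to $\varphi_t$ on the bins of class $1$ and equal to $1$ on the bins $(2,a)$ with $a>A$, such that
\begin{equation}\label{eq:free}
\gamma_2-s_2(t)=p_2\sum_{a=1}^A\big(1-\psi_{t,2}(a)\big)\,s_2(t-a).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a car of class $2$ is at a position $y<s_2(u)$ at some time $u\ge A$. Its next position is $(1-p_2)y<(1-p_2)s_2(u)\le s_2(u+1)$. By induction it stays strictly below $s_2$ forever.

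Let $(l,f)$ be the threshold of $\varphi_t$ in class $2$, and let $a\le l-1$. Since $y_2(t,a)\ge s_2(t)$, this car has never been strictly below $s_2$. Hence $y_2(t,a)=\gamma_2-p_2\sum_{j=1}^as_2(t-j)$. Taking differences, we get $x_2(t,a)=p_2s_2(t-a)$ for $1\le a\le l-1$.

The only other unscheduled liquid of class $2$ is the volume $(1-f)x_2(t,l)$. If it vanishes, we replace $\varphi_{t,2}(l)$ by $1$. Otherwise $0<f<1$, and by \eqref{eq:cohort} this volume equals $e\,p_2s_2(t-l)$ for some $e\in(0,1)$. We then replace $\varphi_{t,2}(l)$ by $1-e$. In both cases the result is a cursor $\psi_t$ satisfying \eqref{eq:free}.
\end{proof}

\begin{proposition}[maximum principle]\label{prop:max}
For every $t\ge2A$,
\[
s_1(t+1)\le(1-p_2)s_1(t)+p_2S(t).
\]
In particular $S$ is non-increasing from time $2A$ on.
\end{proposition}

\begin{proof}
If $\psi_{t+1}\le\psi_t$, we apply the first point of Lemma~\ref{lem:regular}, together with $p_1\le p_2$ and $s_1(t)\le S(t)$.

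Assume now that $\psi_{t+1}\ge\psi_t$. For some $l\le A$ and $e\in[0,1]$, the quantity $1-\psi_{t,2}(a)$ equals $1$ for $a<l$, equals $e$ for $a=l$, and vanishes for $a>l$. In \eqref{eq:free} at time $t+1$, replacing $\psi_{t+1}$ by $\psi_t$ increases the right-hand side. Subtracting \eqref{eq:free} at time $t$, we obtain
\[
s_2(t)-s_2(t+1)\le p_2\big(s_2(t)-(1-e)s_2(t-l+1)-e\,s_2(t-l)\big).
\]
The last two values of $s_2$ are at least $\alpha-S(t)$. Substituting $s_2=\alpha-s_1$ gives the claim.
\end{proof}

\subsection{Exponential convergence}

\begin{lemma}\label{lem:bracket}
For every $t\ge A$, we have $\min_{t-A\le u\le t}s_1(u)\le s_1^*\le S(t)$.
\end{lemma}

\begin{proof}
Suppose that $s_1(u)>s_1^*$, and thus $s_2(u)<s_2^*$, for all $u\in[t-A,t]$. By the monotonicity of \eqref{eq:car}, we have $y_1(t,a)\le y_1^*(a)$ and $y_2(t,a)\ge y_2^*(a)$ for all $a\le A$. We now use \eqref{eq:pairing}. If $\varphi_t\le\varphi^*$, then
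\[
s_1(t)\le\langle\varphi_t,x^*\rangle_1\le s_1^*.
\]
If $\varphi_t\ge\varphi^*$, then $s_2(t)\ge\langle\varphi_t,x^*\rangle_2\ge s_2^*$. Both conclusions contradict our assumption, which proves the first inequality. The second one is obtained by exchanging the roles of the two classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}, part 1]
Let $t\ge2A$. Let $m$ be the minimum of $s_1$ on $[t,t+A]$, attained at time $t'$. By Proposition~\ref{prop:max}, for every $u\ge t'$,
\[
S(t)-s_1(u+1)\ge(1-p_2)\big(S(t)-s_1(u)\big).
\]
Set $q:=(1-p_2)^{2A}>0$. Iterating from $t'$ to any time in $[t+A,t+2A]$, we get
\[
S(t+2A)\le S(t)-q\,(S(t)-m).
\]
By Lemma~\ref{lem:bracket}, $m\le s_1^*\le S(t+2A)$. Consequently
\[
S(t+2A)-s_1^*\le(1-q)\big(S(t)-s_1^*\big)
\quad\text{and}\quad
|s_1(t)-s_1^*|\le S(t)-m\le\frac{S(t)-s_1^*}{q}.
\]
Hence $|s_k(t)-s_k^*|\le Ce^{-ct}$ for $k=1,2$.

By \eqref{eq:car}, $|y_k(t,a)-y_k^*(a)|\le\sum_{j=1}^a|s_k(t-j)-s_k^*|$ for $a\le t$. With $a_0:=\lfloor t/2\rfloor$ we have
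\[
\|x(t)-x^*\|\le\sum_k\Big(2\sum_{a\le a_0}|y_k(t,a)-y_k^*(a)|+y_k(t,a_0)+y_k^*(a_0)\Big).
\]
As $y_k^*$ decays geometrically, the right-hand side is exponentially small in $t$. All the constants depend only on $A$ and the parameters.
\end{proof}

\section{A periodic evolution with seven classes}\label{sec:seven}

In this section we prove the first part of Theorem~\ref{thm:seven}. We prescribe a periodic schedule for the classes $1,\dots,6$ and solve the resulting linear system (Subsection~\ref{subsec:linear}). We then choose the parameters (Subsection~\ref{subsec:param}), and check that Whittle's policy produces the prescribed schedule (Subsection~\ref{subsec:check}).

The dynamics is unchanged when all volumes and the budget are multiplied by the same constant. We therefore work with unnormalized volumes $\gamma_k$ and an unnormalized budget $\alpha_0$, so that $\alpha=\alpha_0/\sum_k\gamma_k$.

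\subsection{Solving the linear system}\label{subsec:linear}

The quantities $r_k$, $\tau_k$, $\beta_k$ and $\beta$ are those of Table~\ref{tab:loads}. Note that every $\beta(t)$ is even and every $\tau_k$ is odd.

\begin{definition}
Let $1\le k\le6$ and let $l_k$ be a positive integer congruent to $r_k$ modulo $12$. At time $t$, the \emph{prescribed rule} for class $k$ schedules all ages greater than $l_k$ and no age smaller than $l_k$. It schedules the age $l_k$ if and only if $\beta(t)<\tau_k$.
\end{definition}

Under this rule, a user who succeeds at time $t$ reaches age $l_k$ at time $t+l_k$. Modulo $12$, its next attempt takes place at time
\[
F_k(t):=t+r_k+\one_{\beta(t+r_k)>\tau_k}.
\]
It then retries at every step until it succeeds. Its successive success times modulo $12$ thus form a Markov chain with transitions $t\mapsto F_k(t)+G$, where $G=j$ with probability $p_k(1-p_k)^j$ for $j\ge0$. This chain is irreducible and does not depend on $l_k$. Let $\nu_k$ be its stationary law, and let $m_k:=\sum_t\beta_k(t)$.

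\begin{lemma}\label{lem:loads}
For $1\le k\le6$, we have $m_k\nu_k\to\beta_k$ as $p_k\to1$.
\end{lemma}

\begin{proof}
The maps $F_k$ and all their cycles are read off from Table~\ref{tab:loads}:
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccc|l}
t&0&1&2&3&4&5&6&7&8&9&10&11&\text{cycles}\\\hline
F_1&2&3&4&5&6&7&8&9&10&11&1&1&\{1,3,5,7,9,11\}\\
F_2&3&4&5&6&7&8&9&10&11&1&2&2&\{2,5,8,11\}\\
F_3&4&5&6&7&8&9&10&11&1&2&2&3&\{2,6,10\},\ \{3,7,11\}\\
F_4&4&4&6&7&8&9&9&10&0&1&2&2&\{0,4,8\}\\
F_5&6&6&7&9&9&10&0&1&2&2&3&4&\{0,6\}\\
F_6&11&1&1&2&3&4&5&6&7&8&9&10&\{1\}
\end{array}
\]
Every limit point $\nu$ of $\nu_k$ is invariant under $F_k$. It is therefore carried by the cycles, and uniform on each of them. This settles the case $k\ne3$.

For $k=3$, let $B:=\{2,6,10\}$, $B':=\{3,7,11\}$ and $\varepsilon:=1-p_3$. Since $F_3^{-1}(B')=B'$, the stationary flow out of $B'$ is $\varepsilon\,\nu_3(B')+O(\varepsilon^2)$. The flow into $B'$ is $\varepsilon\,\nu_3(F_3^{-1}(B))+O(\varepsilon^2)$. The two flows are equal, so $\nu(B')=\nu(F_3^{-1}(B))=\nu(B)$.
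\end{proof}

Let a volume $m_k\nu_k(t)$ of class $k$ succeed at each time $t\in\ZZ$, and let it age under the prescribed rule. By the stationarity of $\nu_k$, this defines a $12$-periodic evolution $x_k^\circ(t)$ of class $k$. We \emph{define} $\gamma_k$ to be its total volume, which is constant in time. If $p_k\ge1/2$, then $\gamma_k=O(l_k)$. The volume scheduled at time $t$ is $m_k\nu_k(t)/p_k$, and we set
\[
b(t):=\sum_{k=1}^6\frac{m_k\nu_k(t)}{p_k},\qquad \bar b:=\frac1{12}\sum_{t=0}^{11}b(t).
\]
By Lemma~\ref{lem:loads}, $b\to\beta$ when $p_1,\dots,p_6\to1$.

\subsection{Choice of the parameters}\label{subsec:param}

Choose $\kappa>0$ with $1/(1+\kappa)\in I$, and let $n$ be a large integer. Asymptotic notation refers to $n\to\infty$. Set all weights to $1$ and let $p_0:=\kappa/n$. Then
\[
W_0(n)\sim(1+\kappa/2)\,n,\qquad W_0(n+22)-W_0(n)=O(1).
\]
Let $L$ be the least positive multiple of $12$ such that $L(L+1)/2\ge W_0(n+22)$. For $1\le k\le6$, set $l_k:=L+r_k$ and define $p_k$ by
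\begin{equation}\label{eq:pk}
l_k+p_k\frac{l_k(l_k-1)}2=\frac{W_0(n+\tau_k)+W_0(n+\tau_k+1)}2 .
\end{equation}
The right-hand side is smaller than $l_k(l_k+1)/2$ and asymptotically equivalent to it. Hence $p_k<1$ and $p_k\to1$. The indices $W_k(l_k\pm1)$ differ from $W_k(l_k)$ by $(1+o(1))L$, and $L\to\infty$. So for $n$ large,
\begin{equation}\label{eq:indices}
\begin{gathered}
W_0(n+\tau_k)<W_k(l_k)<W_0(n+\tau_k+1),\\
W_k(l_k-1)<W_0(n),\qquad W_k(l_k+1)>W_0(n+22).
\end{gathered}
\end{equation}
The volumes $\gamma_1,\dots,\gamma_6$ are those of Subsection~\ref{subsec:linear}, and they are $O(\sqrt n)$. Finally we set
\[
\alpha_0:=\frac1{p_0}+\bar b,\qquad \gamma_0:=\alpha_0+n .
\]
Then $\alpha\to1/(1+\kappa)$, so that $\alpha\in I$ for $n$ large.

Class $0$ receives what is left of the budget, namely $s_0(t):=\alpha_0-b(t)>0$. With this periodic input, recursion \eqref{eq:car} defines periodic car positions $y_0^\circ(t,a)$, which decay geometrically in $a$. They describe a periodic evolution $x_0^\circ(t)$ of class $0$, and this completes the definition of the configurations $x^\circ(t)$.

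\begin{lemma}\label{lem:filler}
Let $z(t,a):=\gamma_0-y_0^\circ(t,a)$ be the volume of class $0$ with age at most $a$. Then $z(t,a)=a+O(p_0)$, uniformly in $t$ and in $a\le n+22$.
\end{lemma}

\begin{proof}
The unscheduled volume of class $0$ is $\gamma_0-s_0(t)=n+b(t)$. So \eqref{eq:car} reads
\[
z(t+1,a+1)=z(t,a)+1-p_0\big(b(t)-\bar b\big)-p_0\big(z(t,a)-n-b(t)\big)_+ ,
\]
with $z(t,0)=0$. The sums of $b-\bar b$ over intervals are $O(1)$, by periodicity. Dropping the last term gives $z(t,a)\le a+O(p_0)\le a+1$. Hence the positive part vanishes for $a<n$, and it is at most $23$ for $n\le a\le n+22$. Its total contribution is $O(p_0)$.
\end{proof}

\subsection{The inequalities characterizing the schedule}\label{subsec:check}

Given a configuration $x$ and a time $t$, call \emph{load} the volume that the prescribed rule schedules in the classes $1,\dots,6$. The \emph{prescribed dynamics} applies that rule and gives the rest of the budget to the oldest liquid of class $0$. We say that $x$ is \emph{good at time $t$} if
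\begin{equation}\label{eq:good}
|\text{load}-\beta(t)|<\frac14
\qquad\text{and}\qquad
\Big|\sum_{a'\le a}x_0(a')-a\Big|<\frac14\quad\text{for all }a\le n+22 .
\end{equation}
We now fix $n$ large. By Lemmas~\ref{lem:loads} and~\ref{lem:filler}, $x^\circ(t)$ is good at time $t$ for every $t$.

\begin{proposition}\label{prop:good}
If $x$ is good at time $t$, then $\Phi$ and the prescribed dynamics schedule the same liquid. In class $0$, no age $a\le n+\beta(t)-1$ is scheduled, and all ages $a\ge n+\beta(t)+2$ are entirely scheduled.
\end{proposition}

\begin{proof}
The prescribed dynamics leaves unscheduled a volume $n+\text{load}$ of class $0$. By \eqref{eq:good}, this exceeds the volume of the ages up to $n+\beta(t)-1$, and it is smaller than the volume of the ages up to $n+\beta(t)+1$. This gives the statement on class $0$. More precisely, the scheduled liquid of class $0$ is the liquid above a point in one of the two bins of ages $n+\beta(t)$ and $n+\beta(t)+1$. Let $\lambda$ be the index of that bin.

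It suffices to check that, in the other classes, the prescribed rule schedules the bins of index greater than $\lambda$ and leaves out those of index smaller than $\lambda$, with no ties. Since $2\le\beta(t)\le20$, the second line of \eqref{eq:indices} takes care of all ages other than $l_k$. If $\beta(t)<\tau_k$, then
\[
W_k(l_k)>W_0(n+\tau_k)\ge W_0(n+\beta(t)+1)\ge\lambda .
\]
If $\beta(t)>\tau_k$, then $W_k(l_k)<W_0(n+\tau_k+1)\le W_0(n+\beta(t))\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}, part 1]
By Proposition~\ref{prop:good}, $x^\circ$ is an orbit of $\Phi$. Its minimal period is $12$, because $b$ has a unique maximum on $\ZZ/12\ZZ$.

Let $\mathcal U$ be the open ball of radius $\varepsilon$ around $x^\circ(0)$, and run the prescribed dynamics from $x(0)\in\mathcal U$. The classes $1,\dots,6$ evolve by stochastic matrices, which do not increase $\ell^1$ distances. So the load stays within $\varepsilon$ of $b(t)$. By the Lipschitz property of \eqref{eq:car}, the cars of class $0$ with age at most $n+22$ stay within $(n+23)\varepsilon$ of $y_0^\circ$. For $\varepsilon$ small, $x(t)$ is therefore good at every time $t$, and it equals $\Phi^t(x(0))$.

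For $1\le k\le6$, consider the age of a user of class $k$ at the times that are multiples of $12$. It is a Markov chain with stationary law $x_k^\circ(0)/\gamma_k$. Since $0<p_k<1$, it can go from any state to the state $1$ in any sufficiently large number of steps. It thus converges to its stationary law, so $\|x_k(t)-x_k^\circ(t)\|\to0$. Hence the load converges to $b(t)$, and \eqref{eq:car} gives $y_0(t,a)-y_0^\circ(t,a)\to0$ for every $a$. As the volume of class $0$ is constant, $\|x_0(t)-x_0^\circ(t)\|\to0$.
\end{proof}

\section{Consequences for the age model}\label{sec:stoch}

In this section we prove the second parts of Theorems~\ref{thm:two} and~\ref{thm:seven}. We first identify the optimal cost. The tools for this are classical: the Lagrangian relaxation of \cite{Whittle}, solved for the age model in \cite{KSUSM,MKAE}, and a policy driven by virtual users in the spirit of \cite{HXCW}. We include the proofs.

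\subsection{The optimal cost}

Choose a bin such that $\varphi^*$ equals $0$ below it and $1$ above it, and let $\lambda$ be its index.

\begin{lemma}\label{lem:bellman}
For each class $k$ there exist $g_k$ and a function $h_k$, with $h_k(1)=0$ and $0\le h_k(a)\le Ca$, with the following properties. The function $\Delta_k(a):=p_kh_k(a+1)-\lambda$ is strictly increasing, has the sign of $W_k(a)-\lambda$, and satisfies
\begin{equation}\label{eq:bellman}
w_ka+h_k(a+1)-h_k(a)=g_k+\Delta_k(a)_+ .
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $k$. Let $l$ be the least age with $W(l)\ge\lambda$, and let $D:=1+p(l-1)$. Set $g:=(W(l)+\lambda+w/p-w)/D$ and $h(1):=0$. Let $h(a+1)-h(a)$ be $g-wa$ for $a<l$, and $w/p$ for $a\ge l$. A direct computation gives
\[
\Delta(a)=wa+\frac wp-g\quad\text{for }a\ge\max(l-1,1),\qquad \Delta(l)=\frac{W(l)-\lambda}D\ge0 .
\]
If $l\ge2$, then $W(l)-W(l-1)=wD$, so $\Delta(l-1)=(W(l-1)-\lambda)/D<0$. This implies $g>w(l-1)$. Thus $h$ and $\Delta$ are strictly increasing, and the sign property and \eqref{eq:bellman} follow.
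\end{proof}

Call \emph{regret} of a user in the bin $(k,a)$ the quantity $\Delta_k(a)_+-\sigma\Delta_k(a)\ge0$, where $\sigma\in\{0,1\}$ indicates whether it is scheduled. If $a'$ is its next age, \eqref{eq:bellman} becomes
\[
w_ka+\lambda\sigma+\EE h_k(a')-h_k(a)=g_k+\text{regret}.
\]
Averaging over $x^*$, where the regret vanishes, shows that $C^*=\sum_k\gamma_kg_k-\lambda\alpha$. Let $R_N(t)$ and $H_N(t)$ be the averages over the users of the regret and of $h_k$. Summing over users and times, we get for every policy $\pi$
\begin{equation}\label{eq:regret}
J_N^\pi(T)=C_N+\frac1T\sum_{t<T}\EE R_N(t)+\frac{H_N(0)-\EE H_N(T)}T ,
\end{equation}
where $C_N:=\sum_k\frac{N_k}Ng_k-\lambda\frac MN\to C^*$.

\begin{proposition}\label{prop:opt}
Let $T_N\to\infty$.
\begin{enumerate}
\item We have $\liminf_NJ_N^\opt(T_N)\ge C^*$, also when $T_N=\infty$.
\item For every $\eta>0$ there exists $c>0$ such that $\limsup_NJ_N^\opt(T_N)\le C^*+\eta$ whenever $T_N\le e^{cN}$.
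\end{enumerate}
\end{proposition}

\begin{proof}
For the first point, we only need to consider policies with $J_N^\pi(T)\le C^*+1$. Let $\bar a$ be the expected mean age at time $T$. Ages grow by at most one per step, so $\sum_{j=1}^T(\bar a-j)_+\le CT$. For $T$ large this forces $\bar a=O(\sqrt T)$. Hence $\EE H_N(T)=O(\sqrt T)$, and \eqref{eq:regret} concludes.

For the second point, choose a cursor $\varphi\le\varphi^*$ with $\rho(\varphi)<\alpha$, close enough to $\varphi^*$ that the cost of $x^\varphi$ is at most $C^*+\eta$. Give each user a virtual age, initially equal to its true age. A user of virtual age $a$ makes a request with probability $\varphi_k(a)$, and its virtual age evolves as if every request were granted. The policy grants all requests when there are at most $M$ of them, and fills the remaining slots arbitrarily. Otherwise we speak of an overflow, and the policy acts arbitrarily. The virtual age uses the true outcome of the transmission when the request is granted, and an independent one when it is not.

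The virtual ages are independent ergodic Markov chains. So there is a time $t_0$ such that, for $N$ large and all $t\ge t_0$, the expected proportion of requests is at most $(\rho(\varphi)+\alpha)/2$. By Hoeffding's inequality, an overflow occurs during $[t_0,T_N]$ with probability at most $T_Ne^{-c'N}$. This event contributes $O(T_N^2e^{-c'N})$ to the cost, which tends to $0$ if $c<c'/2$.

Without overflow, the true age of a user is at most its virtual age after its first virtual success following $t_0$. The time of that success has a geometric tail, so the earlier steps contribute $O(1/T_N)$. By the renewal theorem, the average virtual cost converges to the cost of $x^\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}, part 2}

This is the argument of Weber and Weiss \cite{WW}, with Lemma~\ref{lem:moment} controlling the infinite state space. By that lemma, $\EE V(X^N(t))\le R_0$ for all $t$ and all large $N$. Let $\eta>0$ and $R:=R_0/\eta$. By part 1, there is an integer $m$ such that $\|\Phi^m(x)-x^*\|\le\eta$ whenever $V(x)\le R$.

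The probability vectors with $V\le R$ form a compact subset of $\ell^1$. Applying Lemma~\ref{lem:hydro} along convergent subsequences, we see that for $N$ large and all $t$,
\[
\EE\big[\|X^N(t+m)-x^*\|\ \big|\ X^N(t)\big]\le2\eta\qquad\text{on the event }V(X^N(t))\le R .
\]
The complementary event has probability at most $\eta$. Hence $\EE\|X^N(t)-x^*\|\le4\eta$ for all $t\ge m$.

Since $V$ dominates the second moment of the ages, the ages above $a_0$ contribute $O(1/a_0)$ to the expected cost at any time. So for $t\ge m$ this cost differs from $C^*$ by $O(a_0\eta+1/a_0)$, and for $t<m$ it is bounded. Letting $N\to\infty$, then $\eta\to0$, then $a_0\to\infty$, we obtain $J_N^\Wh(T_N)\to C^*$. The first point of Proposition~\ref{prop:opt} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:seven}, part 2}

We keep the parameters and the unit of volume of Section~\ref{sec:seven}. Run the $N$ users under the prescribed dynamics: the classes $1,\dots,6$ follow the prescribed rule, and the remaining slots go to the oldest users of class $0$. Let $\varepsilon$ be the radius of $\mathcal U$.

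The users of the classes $1,\dots,6$ are now independent Markov chains. The expected load at any time $t$ is within $\varepsilon+o(1)$ of $b(t)$. By Hoeffding's inequality, the load is within $3\varepsilon$ of $b(t)$ except with probability $e^{-c'N}$. Given the present state, a car of class $0$ moves according to \eqref{eq:car} up to a centered binomial error, which exceeds $\varepsilon$ with probability at most $e^{-c'N}$.

Take $c<c'$ and a union bound over the times $t\le e^{cN}$ and the ages $a\le n+22$. With probability tending to $1$, all these estimates hold simultaneously. The cars of class $0$ with age at most $n+22$ then stay within $6(n+23)\varepsilon$ of $y_0^\circ$. After reducing $\varepsilon$ if necessary, the state satisfies \eqref{eq:good} at all times $t\le e^{cN}$, with a margin that does not depend on $N$. This margin absorbs the errors $N_k/N-\gamma_k$ and $M/N-\alpha$. So Proposition~\ref{prop:good} applies, and on this event the process coincides up to time $e^{cN}$ with the age model under Whittle's policy.

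On the same event, the bins $(0,n+4)$ and $(0,n+5)$ each hold a volume at least $1/2$, by \eqref{eq:good}. By Proposition~\ref{prop:good}, both are unscheduled when $t\equiv0$, since $\beta(0)=20$. Both are scheduled when $t\equiv10$, since $\beta(10)=2$. As $\Delta_0$ is strictly increasing, either $\Delta_0(n+5)>0$ or $\Delta_0(n+4)<0$. In the first case $R_N(t)$ is bounded below by a positive constant at all times $t\equiv0$. In the second case this happens at all times $t\equiv10$.

Lemma~\ref{lem:moment} gives $\EE H_N(T_N)=O(1)$. By \eqref{eq:regret}, there is thus $\delta>0$ such that
\[
\liminf_{N\to\infty}J_N^\Wh(T_N)\ge C^*+2\delta .
\]
We conclude with the second point of Proposition~\ref{prop:opt} for $\eta=\delta$, after decreasing $c$ if needed. \qed

\end{document}
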